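# Two capacitated facilities on a line: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main mechanism-design theorem of Aziz, Chan, Lee, Li and Walsh concerns two facilities with arbitrary capacities on a line. It gives a strategyproof mechanism with approximation ratio $3n/2$ for total cost and $4$ for maximum cost. We give a short, self-contained proof that such a mechanism exists, with ratios $n-1$ and $4$. We use a different mechanism, and a change is necessary: the original one is manipulable exactly when the smaller capacity is less than $\lfloor n/2\rfloor$.

## 1. Introduction

There are $n\ge 2$ agents on the real line, and two facilities with integer capacities $c_1\ge c_2\ge 1$, where $c_1+c_2\ge n$. A *solution* locates both facilities and assigns each agent to one of them, respecting the capacities. An agent *pays* the distance from her true location to her assigned facility. The *total cost* is the sum of these distances, and the *maximum cost* is the largest one.

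A *mechanism* maps reported locations to a solution. It is *strategyproof* if no agent can pay less by lying, whatever the others report. This is the model of [1].

**Theorem.** *For all such $n,c_1,c_2$, there is a deterministic strategyproof mechanism whose total cost is at most $n-1$ times the optimum and whose maximum cost is at most $4$ times the optimum. Its facility locations depend only on the multiset of reports, and it assigns every agent to a facility nearest to her report.*

### Previous results

Aziz et al. [1, Theorems 10–12] state this result, with $3n/2$ in place of $n-1$, for their *extended endpoint mechanism* (EEM). Their separate results on computing optimal solutions are not considered here.

Better ratios are known for restricted capacities. Walsh [2] treats equal or almost equal capacities. Auricchio, Wang and Zhang [3] treat the range $\lfloor n/2\rfloor\le c_2\le c_1\le n-1$, with ratio $2$ for maximum cost and $\max\{n-c_1,\ c_1/(n-c_1)\}-1$ for total cost. For arbitrary capacities, I know of no earlier argument other than that of [1].

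### What is new

**A simpler proof.** Section 2 is the whole proof, and it uses no outside result.

- EEM has three cases up to reflection, and its incentive analysis must follow a lie from one case to another. Our mechanism has one formula up to reflection, and the analysis reduces at once to a single kind of lie.
- The two approximation proofs in [1] each go through the three cases. They also invoke the structure of optimal solutions and the analysis of the uncapacitated endpoint mechanism. Here both ratios follow from one inequality that holds against every feasible solution.

**A correction.** The literal assertion of [1] that EEM is strategyproof for all capacities is false, as Section 3 shows with five agents. The Theorem establishes every guarantee claimed for EEM, for all capacities, using another mechanism. To my knowledge it is the first correct proof when $c_2<\lfloor n/2\rfloor$. For completeness, an independent appendix proves everything in Theorems 10–12 of [1] that remains true of EEM itself.

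### Sources of the ideas

For uncapacitated facilities, Lu, Sun, Wang and Zhu [4] put one facility at a dictator. If the two extreme agents are at distances $L\le R$ from her, they put the other facility at distance $\max(R,2L)$ on the farther side. Lu, Luo and Zhang [5] show that this has ratio $n-1$ for total cost.

We replace the dictator by the median, and the extremes by order statistics determined by the capacities. We also enforce a capacity by reflecting one facility in an agent's position, a device used in EEM and in the propagating median mechanism of [3].

## 2. Proof of the Theorem

We may assume $c_1,c_2\le n-1$. Lowering a larger capacity to $n-1$ changes neither optimum, because an idle facility can be moved to any agent and serve her.

### The mechanism

Sort the reports as $x_1\le\dots\le x_n$. Fix a median index $k$, meaning $n/2\le k\le n/2+1$, and take $x_k$ as the origin. Put
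$$L=-x_{n-c_1},\qquad R=x_{c_1+1}.$$
Since $c_1\ge n/2$, we have $n-c_1\le k\le c_1+1$, so $L,R\ge0$. The right side *wins* if $R>L$, and the left side wins if $L>R$. Ties go to a side fixed in advance.

> Put facility 1 at the median, $0$. If the right side wins, put facility 2 at
> $$f=\max(R,\,2P),\qquad\text{where } P=\max(L,\,x_{n-c_2}).$$
> Agents left of $f/2$ go to facility 1, agents right of $f/2$ go to facility 2, and agents at $f/2$ fill remaining places. If the left side wins, do the mirror image.

Every agent is assigned to a facility nearest to her report. Reflecting the line only changes the choices of median index and tie rule. Our arguments hold for all these choices, so we may use left–right symmetry.

### Feasibility

Suppose the right side wins. Since $L\le R$ and $n-c_2\le c_1$, we have $P\le R$. Hence
$$x_{n-c_2}\le f/2\le x_{c_1+1}.$$
So at most $c_1$ agents are strictly left of $f/2$, and at most $c_2$ are strictly right of it. The agents at $f/2$ fit because $c_1+c_2\ge n$.

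### Strategyproofness

Fix an agent with true location $z$. Let the other reports be $y_1\le\dots\le y_{n-1}$, and put $y_0=-\infty$ and $y_n=+\infty$. Inserting her report into this list shows:

$$\text{The $j$-th smallest report is the point of $[y_{j-1},y_j]$ nearest to her report.}\tag{$*$}$$

Suppose she gains by reporting $w$. Primed symbols refer to this lie and unprimed symbols to the truth, and we keep the origin at $x_k$. When truthful she pays at most $|z|$. So $z\ne0$, and by symmetry we take $z>0$. The lie must then get her served in the open interval $(0,2z)$. Also, $y_k=0$ by $(*)$.

*The lie must get her facility 2.* If $w\le0$, then $w\le x'_k\le0$, so any facility nearest to $w$ is at or left of $0$. Hence $w>0$. By $(*)$, the $k$ smallest reports are then unchanged, so facility 1 stays at $0$ and $L'=L$. Therefore, under the lie, she is served by facility 2, the right side wins, and $0<f'<2z$.

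*The lie leaves $P$ unchanged.* Under the lie, facility 1 serves at least $n-c_2$ other agents, so $y_{n-c_2}\le f'/2$. Both $w$ and $z$ are at least $f'/2$, so $(*)$ gives $x'_{n-c_2}=x_{n-c_2}$. Thus $P'=P$.

*The truth does at least as well.* By $(*)$, $R$ lies between $z$ and $R'$. So either $R\ge R'$ or $R\ge z>f'/2\ge L$. In both cases the right side also wins under the truth. Thus
$$f=\max(R,2P),\qquad f'=\max(R',2P).$$
If $z\le R\le R'$, then $z\le f\le f'$. If $R'\le R\le z$, then either $f=f'$ or $f'\le f=R\le z$. So when truthful she pays at most $|z-f|\le|z-f'|$, a contradiction.

### Approximation

Take any feasible solution. It divides the agents into two groups, each of size at least $n-c_1\ge1$. Let $G$ be the group containing the median agent and $H$ the other group. Let $d$ and $e$ be their respective diameters.

**Claim.** *Under the mechanism, every agent pays at most $d+e$.*

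*Proof.* By symmetry, suppose the right side wins. The group $G$ lies in $[-d,d]$, so its members pay at most $d$. If the interval spanned by $H$ meets $[-d,d]$, every member of $H$ is within $d+e$ of facility 1, and we are done.

Otherwise one group lies entirely to the left of the other. By their sizes, the left group contains $x_{n-c_1}=-L$ and the right group contains $x_{c_1+1}=R$. If $H$ were on the left, we would have $L>d\ge R$, which is false.

So $G$ is on the left and contains $x_1,\dots,x_k$. Then $|H|\le|G|$. One of the groups has size at most $c_2$, so $|H|\le c_2$. Hence $G$ contains both $-L$ and $x_{n-c_2}$, which gives $P\le d$.

Now consider a member of $H$, at $z>0$. If $f=R$ or $z\ge f$, she pays at most $|z-f|\le|z-R|\le e$. Otherwise she lies between facilities at $0$ and $2P$, and pays at most $P\le d$. $\square$

In the chosen solution, the members of each group together pay at least its diameter, and one of them pays at least half its diameter. So that solution has total cost at least $d+e$ and maximum cost at least $(d+e)/4$.

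Under the mechanism, the median agent pays $0$ and every other agent pays at most $d+e$. The ratios $n-1$ and $4$ follow. $\blacksquare$

## 3. The original mechanism is manipulable

We recall EEM from [1]. Let $X_1$ be the set of agents at or left of $(x_1+x_n)/2$, and let $X_2$ be the rest. If $|X_1|\ge|X_2|$, EEM acts as follows.

| Case | Condition | Facility 1 at | Facility 2 at | Facility 1 serves |
|---|---|---|---|---|
| 1 | $\lvert X_1\rvert\le c_1$ and $\lvert X_2\rvert\le c_2$ | $x_1$ | $x_n$ | $X_1$ |
| 2 | $\lvert X_1\rvert>c_1$ | $2x_{c_1+1}-x_n$ | $x_n$ | the first $c_1$ agents |
| 3 | $\lvert X_2\rvert>c_2$ | $x_1$ | $2x_{n-c_2}-x_1$ | the first $n-c_2$ agents |

If $|X_1|<|X_2|$, the facilities switch roles, so that the larger one is on the right.

**Counterexample.** Take $c_1=4$, $c_2=1$, and agents at
$$0,\ 0,\ 5,\ 8,\ 12.$$
The midpoint is $6$, so $|X_1|=3$ and $|X_2|=2$. Case 3 serves the last agent at $2\cdot8-0=16$, and she pays $4$.

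If she reports $9$, the midpoint becomes $4.5$, so $|X_1|=2$ and $|X_2|=3$. The facilities switch roles. The larger one is placed at the right endpoint, $9$, and serves her. She pays only $3$.

The proof in [1] rules out such a switch in Case 2, and then treats Case 3 "by a similar argument". The example shows that the switch can occur in Case 3.

## Appendix. What remains true of EEM

This appendix is not needed for the Theorem.

**Proposition.** *EEM is strategyproof if and only if $c_2\ge\lfloor n/2\rfloor$. On truthful reports, it has ratios at most $3n/2$ and $4$ for all capacities.*

*Proof.* In every case of EEM, the facilities enclose all reports, at least one facility is at an extreme report, and each agent is assigned to a facility nearest to her report.

*Manipulability when $c_2<\lfloor n/2\rfloor$.* Place $\lceil n/2\rceil-1$ agents at $0$, one at $5$, $\lfloor n/2\rfloor-1$ at $8$, and one at $12$. Case 3 serves the last agent at $16$. If she reports $9$, then $X_2$ becomes a strict majority of size $\lfloor n/2\rfloor+1\le c_1$, and she is served at $9$.

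*Strategyproofness when $c_2\ge\lfloor n/2\rfloor$.* Case 3 and its mirror image cannot occur. With $c=\min(c_1,n-1)$, the facilities are therefore at
$$\ell=\min(x_1,\ 2x_{c+1}-x_n),\qquad r=\max(x_n,\ 2x_{n-c}-x_1).$$
Each serves at most $c$ agents, unless all reports coincide, in which case the assignment is immaterial. Fix one agent and the other reports $y_1\le\dots\le y_{n-1}$, and put
$$A=\min(y_1,\ 2y_c-y_{n-1}),\qquad B=\max(y_{n-1},\ 2y_{n-c}-y_1).$$
If her report $w$ is served on the left, her rank is at most $c$, so she is served at $\min(w,A)$. Likewise, on the right she is served at $\max(w,B)$. So no report gets her served in $(A,B)$.

By the symmetry of these formulas, suppose her true report $z$ is served on the left. If $z\le A$, she pays nothing. Otherwise she is served at $\ell=A$, and it suffices to show $2z\le A+B$.

- If $z\le y_1$, then $2z\le 2y_1\le A+y_{n-1}\le A+B$.
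- If $z>y_1$, then $x_1=y_1$, $x_n=y_{n-1}$ and $x_{n-c}\le y_{n-c}$. So $r\le B$, and $2z\le\ell+r\le A+B$.

*The ratios.* This condenses the argument of [1]. Take $|X_1|\ge|X_2|$, as the other case is handled by the mirror argument. Let $D$ be the larger group diameter in any feasible solution. That solution has total cost at least $D$ and maximum cost at least $D/2$. It suffices to show that, under EEM, members of $X_1$ pay at most $D$ and members of $X_2$ pay at most $2D$.

Everyone pays at most $s=x_n-x_1$, so we may assume that agents $1$ and $n$ are in different groups.

- In Case 1, everyone shares a group with agent $1$ or agent $n$, and so pays at most $D$.
- In Case 2, one of the first $c_1+1$ agents shares a group with agent $n$. So $D\ge x_n-x_{c_1+1}$. This is half the distance between the facilities, so it bounds every agent's cost.
- In Case 3, both $X_1$ and $X_2$ have more than $c_2$ members, so they are not the two groups. Some agent therefore shares a group with the extreme agent of the opposite half, and $D\ge s/2$. Members of $X_1$ pay at most $s/2\le D$, and the others pay at most $s\le2D$. $\blacksquare$
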